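\documentclass[11pt,a4paper]{article}

\usepackage{amsthm,amssymb,amsmath}
\usepackage[top=1.2in,bottom=1.2in,left=1in,right=1in]{geometry}
\usepackage{framed}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gen}{\mathsf{Gen}}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\Deal}{\mathsf{Deal}}
\newcommand{\CCA}{\mathsf{CCA}}
\newcommand{\Adv}{\mathcal{A}}
\newcommand{\Bdv}{\mathcal{B}}
\newcommand{\Sim}{\mathcal{S}}
\newcommand{\PPT}{\textnormal{\textsc{ppt}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ext}{\widetilde{\Gamma^\Pi}}

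\title{Dealing Again Instead of Punishing:\\
A Short Proof for Cryptographically Blinded Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hub\'a\v{c}ek and Park proved that computationally bounded players who may
submit encrypted actions can implement every coarse correlated equilibrium of a
finite game by cheap talk. We give a shorter proof, with one protocol for all
numbers of players and all equilibria. Two of the players jointly draw the
encrypted advice, and if they disagree about the result, it is simply drawn
again. The analysis applies one lemma twice, and the lemma follows directly from
the definition of chosen-ciphertext security. The only theorem we import is
two-party computation with abort. Multi-party computation, guaranteed output
delivery, detection of cheaters, punishment strategies and the theory of
non-malleability are not needed.
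\end{abstract}

\section{Introduction}\label{sec:intro}

Players who take advice from a mediator can often do better than in any Nash
equilibrium \cite{Aum74}. How much better depends on when they must decide
whether to obey, and cryptography can change the answer.

\paragraph{Coarse correlated equilibrium.}
A distribution $\alpha$ on action profiles is a coarse correlated equilibrium
\cite{MV78} if each player does at least as well by playing his part of a sample
from $\alpha$ as by playing any fixed action against that sample. He might still
gain by disobeying after he has read his part. Implementing $\alpha$ therefore
seems to call for both a mediator and a binding promise.

\paragraph{Blinded games.}
Hub\'a\v{c}ek and Park \cite{HP14} dispense with both in the \emph{blinded}
version of a game. There, actions are submitted as ciphertexts under a public
key whose secret key no player holds, so advice can be followed without being
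read. Their main theorem says that in the blinded game, free communication
before play suffices to implement any coarse correlated equilibrium. A proof has
to stop a player from altering his encrypted advice, from interrupting its
delivery, and from using the advice of others.

\begin{example}\label{ex:pennies}
The uniform distribution is an equilibrium of matching pennies. If both players'
encrypted advice were public, the player who wants a match would submit his
opponent's ciphertext and always win.
\end{example}

\subsection{Our results}

We take up the following question.
\begin{center}
\emph{How little is needed to prove that blinded games\\
implement all coarse correlated equilibria?}
\end{center}
Theorem~\ref{thm:main} implements every computational coarse correlated
equilibrium of every finite game, with any number of players and with broadcast
as the only channel. It yields all three computational implementation theorems
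of \cite[Theorems 5.2--5.4]{HP14}. The converse direction is
Lemma~\ref{lem:converse}.

Call a sample from $\alpha$, encrypted and addressed to the players, a
\emph{deal}. The proof rests on two observations.
\begin{itemize}
\item A player who may inspect a deal, and then either play against it or
discard it, gains nothing (Lemma~\ref{lem:deal}). So there is no need to deter
him from discarding it, provided that another deal can be made.
\item Another deal can always be made. Let players 1 and 2 produce the first
one. If they disagree about it, then one of them is the deviator. Equilibrium
concerns only one deviator at a time, so player 3 can now be trusted to deal
alone. If there is no player 3, the player who did not deviate has nobody left
to coordinate with, and deals for himself.
\end{itemize}
The resulting strategies depend only on the sampler for $\alpha$, and never
consult the utilities.

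\paragraph{Scope.}
We cite one general tool, Theorem~\ref{thm:2pc}, in order to run the sampler
without showing its coins to anyone. It is the two-party case of a theorem that
\cite{HP14} also take as given. It promises no fairness and says nothing about
further players or about altered ciphertexts; these matters are handled here
from first principles. We do not reprove two separate results of \cite{HP14}:
the implementation for computationally unbounded players, and the refinement of
freedom from empty threats. For the latter they use Nash equilibria as
punishments, and Appendix~\ref{appx:nash} shows that our protocol can do so too.

\subsection{Relation to prior work}

\paragraph{Cryptographic cheap talk.}
Replacing a mediator by a conversation goes back at least to B\'ar\'any
\cite{Bar92}. Dodis, Halevi and Rabin \cite{DHR00} introduced computational
equilibria and used two-party computation to implement correlated equilibria of
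two-player games, with min-max punishment after an abort. The credibility of
such punishments is studied in \cite{GLR10,HNR13}.

\paragraph{The original proof.}
The theorem, the model, and the idea of securely sampling encrypted advice all
belong to \cite{HP14}, and theirs is the only earlier proof we know. It first
turns $\alpha$ into a correlated equilibrium of the blinded game. This step
builds a randomized relation from the utilities and uses the equivalence of
chosen-ciphertext security and non-malleability \cite{BDPR98}. The new
equilibrium is then sampled by a computation among all the players, and aborts
are treated in three ways: by guaranteed output delivery when there are at least
three players, by Nash punishment of a detected cheater when $\alpha$ pays
enough, and by min-max punishment in general, with the details taken from
\cite{DHR00}. Lemma~\ref{lem:deal} and the second deal replace all of this.

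\paragraph{Borrowed techniques.}
Our use of a single decryption query is the device by which \cite{BDPR98} derive
non-malleability from chosen-ciphertext security. Setting aside a pair of
parties that contains the cheater is known as player elimination \cite{HMP00},
and handing the work to a party thus known to be honest is standard in protocols
for three or four parties; see, for example, \cite{IKKP15,BJPR18}. Falling back
on a locally computed output is familiar from the study of fairness
\cite{Cle86}. The appendix identifies a cheater by opening the coins of a
computation without private inputs, as in \cite{IOZ14}. Our contribution is to
combine these devices into a short proof.

\subsection{Organization}
Sections~\ref{sec:games} and~\ref{sec:crypto} fix the definitions.
Section~\ref{sec:blinded} proves the lemma on deals, and
Section~\ref{sec:protocol} gives the protocol and proves the theorem.

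\subsection{Notation}
The security parameter is $k$, and \PPT{} stands for probabilistic polynomial
time. A function is negligible if it is $k^{-\omega(1)}$. We write $x\gets X$
for sampling and $\one_F$ for the indicator of an event $F$.

\section{Game-theoretic background}\label{sec:games}

Throughout, $\Gamma$ is a fixed game with players $1,\dots,n$, finite nonempty
action sets $A_i$, and utilities $u_i:A\to\mathbb{R}$, where
$A=A_1\times\dots\times A_n$. The profile $(b,a_{-i})$ is $a$ with its $i$th
coordinate replaced by $b$.

\begin{definition}[Computational coarse correlated equilibrium]\label{def:cce}
Let $\alpha=\{\alpha^{(k)}\}$ be a \PPT-samplable ensemble of distributions on
$A$, and put $v_i=v_i(k)=\E_{a\gets\alpha^{(k)}}[u_i(a)]$. We call $\alpha$ a
\emph{computational coarse correlated equilibrium} if there is a negligible
$\eps$ such that
\begin{equation}\label{eq:cce}
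\E_{a\gets\alpha^{(k)}}[u_i(b,a_{-i})]\le v_i+\eps(k)
\qquad\text{for all $i$ and all $b\in A_i$.}
\end{equation}
\end{definition}

The definition in \cite{HP14} lets $b$ be drawn from any \PPT-samplable
ensemble, independently of $a$. Since the $A_i$ are finite, the two definitions
are equivalent.

\begin{remark}
A classical coarse correlated equilibrium is a single distribution satisfying
\eqref{eq:cce} with $\eps=0$. If it can be sampled exactly, it is a special case
of Definition~\ref{def:cce}. Otherwise we round its probabilities, which
\cite{HP14} assume to be efficiently computable, to multiples of $2^{-k}$. This
gives a computational coarse correlated equilibrium with the same utilities up
to $O(2^{-k})$. Players with boundedly many fair coins cannot in general avoid
such rounding.
\end{remark}

\section{Cryptographic background}\label{sec:crypto}

\subsection{Encryption schemes}

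Let $\Pi=(\Gen,\Enc,\Dec)$ be a public-key encryption scheme in which decryption
is always correct. Actions are encoded as messages of a common length.

\begin{definition}[$\CCA$ security]
Generate $(pk,sk)\gets\Gen(1^k)$. An attacker who has $pk$ and an oracle for
$\Dec_{sk}$ names two messages $m_0,m_1$ of equal length and receives
$c\gets\Enc_{pk}(m_\beta)$. He may go on using the oracle on strings other than
$c$, and finally outputs a bit. The scheme is \emph{$\CCA$-secure} if, for every
\PPT{} attacker, the probabilities of output $1$ for $\beta=0$ and for $\beta=1$
differ negligibly.
\end{definition}

We also encrypt ciphertexts. These are padded to a fixed polynomial length and
encrypted bit by bit, with two fixed messages of equal length standing for $0$
and $1$. By the usual hybrid argument, encryptions of any two such strings are
indistinguishable to an attacker who has only the public key. We clock $\Enc$,
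so that it runs in polynomial time even on a malformed key.

\subsection{Secure two-party computation}

\begin{theorem}[{\cite{Yao86,GMW87}; see \cite[Section 7.4]{Gol04}}]
\label{thm:2pc}
For every \PPT{} algorithm $F$ there is a polynomial-time two-party protocol
$\pi$, run on a common input $z$ that includes $1^k$, with these properties.
\begin{enumerate}
\item[(a)] Two parties who follow $\pi$ always output the same value, and this
value is distributed as $F(z)$.
\item[(b)] Suppose that one party $h$ follows $\pi$ and that the other is a
\PPT{} algorithm $\Bdv$ with auxiliary input $w$. There is a \PPT{} simulator
$\Sim$ such that the pair (view of $\Bdv$, output of $h$) is indistinguishable
from the pair $(V,y)$ produced as follows: draw $D\gets F(z)$, and let
$\Sim(z,w,D)$ output $V$ and a value $y\in\{D,\bot\}$. This holds for all $z$
and $w$ of polynomial length, against distinguishers of polynomial size.
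\end{enumerate}
\end{theorem}

This is ordinary security with abort, for the functionality that gives both
parties one sample of $F(z)$ if their inputs agree and $\bot$ if they do not.
The view of $\Bdv$ consists of its inputs, its coins and the whole transcript.
The theorem holds if enhanced trapdoor permutations exist. Like
\cite[Theorem 3.10]{HP14}, where the hardness assumption is left implicit, it is
taken for granted from here on.

\section{Cryptographically blinded games}\label{sec:blinded}

\begin{definition}[Blinded game \cite{HP14}]
In the game $\Gamma^\Pi$, a pair $(pk,sk)\gets\Gen(1^k)$ is generated and $pk$
is made public. Each player $i$ submits an encryption under $pk$ of an action in
$A_i$, and the players receive their utilities in $\Gamma$ for the decrypted
profile. Expectations include the choice of the keys.
\end{definition}

A player may be unable to recognize a valid ciphertext, so we allow him to
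submit any string, which only adds to his possible deviations. Fix a default
action $o_i\in A_i$. A string $c$ submitted by player $i$ counts as the action
\[
d_i(c)=\begin{cases}
\Dec_{sk}(c)&\text{if this lies in $A_i$,}\\
o_i&\text{otherwise.}
\end{cases}
\]

\subsection{Deals}

Fix a computational coarse correlated equilibrium $\alpha$. Because of
Example~\ref{ex:pennies}, each player's encrypted advice is encrypted once more,
under a personal key $pk_j$.

\begin{definition}[Deal]
On input $z=(1^k,pk,pk_1,\dots,pk_n)$, the algorithm $\Deal$ samples
\[
a\gets\alpha^{(k)},\qquad c_j\gets\Enc_{pk}(a_j),\qquad
D_j\gets\Enc_{pk_j}(c_j)\qquad(1\le j\le n),
\]
and outputs $D=(D_1,\dots,D_n)$.
\end{definition}

In the next experiment, an algorithm $\Adv$ in the role of player $i$ sees an
entire deal before deciding whether to play against it.

\begin{framed}
\begin{center}The inspection experiment for player $i$:\end{center}
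\begin{enumerate}
\item Independent key pairs $(pk,sk)$ and $(pk_j,sk_j)$, $j\ne i$, are
generated. $\Adv$ is given $1^k$ and the public keys, and names any string
$pk_i$.
\item $\Adv$ is given $D\gets\Deal(z)$. Let $a$ and $c_1,\dots,c_n$ be the
values sampled inside $\Deal$.
\item $\Adv$ outputs either $\bot$, in which case $b=\bot$, or a string
$\hat c$, in which case $b=d_i(\hat c)$.
\item The \emph{score} is $0$ if $b=\bot$, and $u_i(b,a_{-i})-v_i$ otherwise.
\end{enumerate}
\end{framed}

\begin{lemma}\label{lem:deal}
If $\Pi$ is $\CCA$-secure, then the expected score of every \PPT{} algorithm
$\Adv$ is bounded above by a negligible function.
\end{lemma}

\begin{proof}
The score is a bounded function of the pair $(a,b)$, which ranges over a finite
set independent of $k$. We change the experiment twice. Each change has a
negligible effect on the probability of every value of $(a,b)$, and hence on the
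expected score.

First, for each $j\ne i$ in turn, replace $D_j$ by an encryption under $pk_j$ of
the all-zero string. The experiment never uses $sk_j$. So an attacker on $pk_j$
can generate the other keys, run the experiment with its challenge as $D_j$, and
compute $(a,b)$. The effect is therefore negligible.

Second, note that $b=a_i$ whenever $\hat c=c_i$. Adopt this as the definition of
$b$ in that case, and then replace $c_i$ by an encryption of $o_i$ under $pk$.
An attacker on $pk$ can sample $a$, name the messages $a_i$ and $o_i$, and run
the experiment with its challenge as $c_i$. To compute $b$ it needs at most one
decryption, of $\hat c$, and only when $\hat c\ne c_i$. By $\CCA$ security the
effect is again negligible.

Now $a$ is independent of the keys, $c_i$ and the output of $\Adv$, taken
together. Condition on all of these. If the output is $\bot$, the score is $0$.
If it is $c_i$, then $b=a_i$ and the expected score is $0$. Otherwise $b$ is a
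fixed action, and the expected score is at most $\eps(k)$ by \eqref{eq:cce}.
\end{proof}

\section{Our protocol}\label{sec:protocol}

\subsection{Cryptographic cheap talk}

\begin{definition}[Cheap talk extension \cite{DHR00,HP14}]
In the game $\ext$, the players learn $pk$, broadcast messages for polynomially
many rounds at no cost, and then move simultaneously in $\Gamma^\Pi$. A profile
of \PPT{} strategies is a \emph{computational Nash equilibrium} if no player can
raise his expected utility by more than a negligible amount by switching alone
to another \PPT{} strategy.
\end{definition}

\subsection{One protocol for any number of players}

Let $\pi$ be the protocol of Theorem~\ref{thm:2pc} for $F=\Deal$. Below,
messages sent out of turn are ignored, overlong messages are truncated, and
silence counts as the empty string.

\begin{framed}
\begin{center}\textbf{Protocol 1.} Implementing $\alpha$ with $n\ge2$ players:
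\end{center}
\begin{enumerate}
\item Each player $j$ generates $(pk_j,sk_j)\gets\Gen(1^k)$ and broadcasts
$pk_j$. This determines $z$.
\item Players 1 and 2 run $\pi$ on $z$ over the broadcast channel.
\item Each of the two announces his output. If they announce the same value and
it is not $\bot$, that value is the final deal. Otherwise there is a
\emph{dispute}.
\item After a dispute, if $n\ge3$, player 3 computes $\Deal(z)$ alone and
broadcasts the result as the final deal. If $n=2$, each player privately
computes $\Deal(z)$ and takes the result as his final deal.
\item Each player $j$ decrypts the $j$th entry of the final deal with $sk_j$,
and submits the resulting ciphertext in $\Gamma^\Pi$.
\end{enumerate}
\end{framed}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a finite strategic game, let $\Pi$ be a $\CCA$-secure public-key
encryption scheme, and let $\alpha$ be a computational coarse correlated
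equilibrium of $\Gamma$. Then $\ext$ has a computational Nash equilibrium whose
decrypted outcome has distribution $\alpha^{(k)}$ for every $k$. In particular,
its utility profile is that of $\alpha$.
\end{theorem}

\begin{proof}
If $n=1$, the player submits an encrypted sample from $\alpha^{(k)}$, and
\eqref{eq:cce} is the equilibrium condition. For $n\ge2$ we use Protocol~1. When
everyone follows it, Theorem~\ref{thm:2pc}(a) shows that there is no dispute and
that the outcome has distribution $\alpha^{(k)}$.

Let player $i$ alone switch to some \PPT{} strategy, and let $g$ be his realized
utility minus $v_i$. Then
\[
\E[g]=\E[g\,\one_{\text{no dispute}}]+\E[g\,\one_{\text{dispute}}].
\]
We bound each term by Lemma~\ref{lem:deal}.

\emph{No dispute.}
Choose $h\in\{1,2\}$ with $h\ne i$. Let $\Bdv$ be the other of players 1 and 2,
with his state after Step~1 as auxiliary input. Either $\Bdv$ is the deviator,
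or the deviator merely listens to the transcript, which is part of the view of
$\Bdv$. In both cases, once we fix the keys and the states after Step~1, the
rest of the game can be run efficiently from the view of $\Bdv$ and the output
of $h$. Its result, either ``dispute'' or a profile in $A$, lies in a fixed
finite set. By Theorem~\ref{thm:2pc}(b), the first term therefore changes
negligibly if we replace Step~2 by drawing $D\gets\Deal(z)$ and running $\Sim$.

After this replacement $h$ announces $D$ or $\bot$. So if there is no dispute,
the final deal is $D$, and every $j\ne i$ submits the encryption $c_j$ of $a_j$.
This is an inspection experiment: $\Adv$ obtains $pk_i$ from the deviator,
receives $D$, runs $\Sim$ and Step~3, and outputs $\bot$ if there is a dispute
and the deviator's submission otherwise. It needs none of the secret keys of the
experiment, and its score is $g\,\one_{\text{no dispute}}$. Hence the first term
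is at most negligible.

\emph{Dispute.}
By Theorem~\ref{thm:2pc}(a), a dispute can occur only if $i\in\{1,2\}$. The
other players then take their actions from a fresh deal made by someone who
follows the protocol: player 3 if $n\ge3$, and the deviator's only opponent if
$n=2$. This too is an inspection experiment. Here $\Adv$ runs Steps 1--3 itself,
using the public keys it was given, and outputs $\bot$ if there is no dispute.
Otherwise it shows the deviator the experiment's $D$ as the broadcast of player
3, or shows him nothing if $n=2$, and outputs his submission. The score is
distributed as $g\,\one_{\text{dispute}}$, so the second term is at most
negligible as well.
\end{proof}

Theorems 5.2 and 5.3 of \cite{HP14} are the special cases in which,
respectively, $n\ge3$, and $\alpha$ pays each player at least as much as his
worst Nash equilibrium. Their Theorem~5.4 is the case of a classical coarse
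correlated equilibrium, which is covered by the remark in
Section~\ref{sec:games}.

\paragraph{Strategic equivalence.}
For completeness we include the converse, with the same argument as in
\cite{HP14}.

\begin{lemma}\label{lem:converse}
The decrypted outcome of any computational Nash equilibrium of $\ext$ is a
computational coarse correlated equilibrium of $\Gamma$.
\end{lemma}

\begin{proof}
The outcome ensemble $\alpha$ is \PPT-samplable: generate the keys, run the
strategies and decrypt. Given $b\in A_i$, player $i$ can talk as prescribed and
then submit an encryption of $b$. This does not affect the others' actions, so
he earns $\E_{a\gets\alpha^{(k)}}[u_i(b,a_{-i})]$, which must exceed $v_i$ at
most negligibly. Taking the maximum over the finitely many pairs $(i,b)$ gives
\eqref{eq:cce}.
\end{proof}

\begin{corollary}
The computational Nash equilibria of $\ext$ and the computational coarse
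correlated equilibria of $\Gamma$ have the same outcome ensembles, and hence the
same utility profiles.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:main} and Lemma~\ref{lem:converse}.
\end{proof}

\section{Conclusion}

In a blinded game, a player learns nothing from his advice that would make it
worth rejecting. An abort can therefore be answered with a new deal, and nobody
has to be identified or punished. This is why an unfair protocol between two of
the players is enough, however many players there are.

\appendix
\section{Nash equilibria as punishments}\label{appx:nash}

This appendix is not needed for Theorem~\ref{thm:main}. Suppose, as in
\cite[Theorem 5.3]{HP14}, that for $m=1,2$ there is a Nash equilibrium
$\sigma^m$ of $\Gamma$ that pays player $m$ at most $v_m$. One may then prefer
that the only threat be to play such an equilibrium. As before, its
probabilities are rounded to multiples of $2^{-k}$.

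\begin{framed}
\begin{center}\textbf{Protocol 2.} Protocol 1, with the following ending after a
dispute:\end{center}
Players 1 and 2 broadcast the coins they used in $\pi$. A player \emph{passes}
if his coins reproduce his messages in Step~2 and his announcement in Step~3.
Let $m=2$ if player 1 passes, and $m=1$ otherwise. Each player submits an
encryption of a fresh sample from his strategy in $\sigma^m$.
\end{framed}

\begin{theorem}
Under this hypothesis and those of Theorem~\ref{thm:main}, Protocol~2 is also a
computational Nash equilibrium of $\ext$ with outcome distribution
$\alpha^{(k)}$.
\end{theorem}

\begin{proof}
Only the term $\E[g\,\one_{\text{dispute}}]$ in the proof of
Theorem~\ref{thm:main} changes. In a dispute the deviator $i$ is player 1 or 2,
and the other of the two passes. If both passed, the transcript and the
announcements would be those of an honest run, and by
Theorem~\ref{thm:2pc}(a) there would be no dispute. Hence $m=i$. The deviator
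then faces fresh independent samples from $\sigma^i$, so his conditional
expected utility is at most $v_i+O(2^{-k})$.
\end{proof}

\end{document}
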